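\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bes}{B^{s-1/p}_{p,p}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MO}{MO}

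\title[Extension of traces of arbitrary order]{Extension of traces for Sobolev mappings of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact Riemannian manifold $\M$ with boundary and a closed Riemannian manifold $\N$, we determine, for all $s>0$ and $p\ge 1$ with $sp>1$, when every map in $\Bes(\partial\M,\N)$ is the trace of a map in $W^{s,p}(\M,\N)$. On a ball of dimension larger than $sp$, this holds if and only if $\pi_1(\N),\dotsc,\pi_{\floor{sp}-2}(\N)$ are finite and $\pi_{\floor{sp}-1}(\N)$ is trivial. The answer was known for $s=1$. Under the same conditions the normal derivatives can be prescribed as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be a compact connected smooth Riemannian manifold of dimension $m+1\ge 2$ with nonempty boundary. When $s\in(0,\infty)$, $p\in[1,\infty)$ and $sp>1$, the boundary values of real-valued Sobolev functions are completely understood: the restriction to the boundary extends to a continuous surjective operator
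\[
 \tr : W^{s,p}(\M,\R)\to \Bes(\partial\M,\R)
\]
(see \cite{Gagliardo,Triebel,MironescuRuss}). Here $W^{s,p}$ is the classical Sobolev space if $s$ is an integer and the Sobolev--Slobodecki\u{\i} space otherwise. The Besov space $\Bes$ coincides with $W^{s-1/p,p}$ when $s-1/p$ is not an integer.

Let now $\N\subset\R^\nu$ be a compact connected smooth submanifold without boundary. We denote by $W^{s,p}(\M,\N)$ and $\Bes(\partial\M,\N)$ the sets of $\R^\nu$-valued functions in these spaces that belong to $\N$ almost everywhere. The trace operator acts between them,
\begin{equation}\label{eq_trace}
 \tr : W^{s,p}(\M,\N)\to \Bes(\partial\M,\N),
\end{equation}
but linear extensions do not respect the constraint. The \emph{extension of traces problem} asks when \eqref{eq_trace} is surjective, that is, when every boundary datum is admissible for variational problems set in $W^{s,p}(\M,\N)$.

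The first-order case $s=1$ has been settled. For $p\ge m+1$, the only obstruction is the one to the extension of continuous maps \cite{BethuelDemengel}. For $p<m+1$, Hardt and Lin proved surjectivity when $\pi_1(\N),\dotsc,\pi_{\floor{p}-1}(\N)$ are trivial \cite{HardtLin}. There is a topological obstruction when $\pi_{\floor{p}-1}(\N)$ is nontrivial, and a global one that involves the topology of $\M$ \cite{HardtLin,BethuelDemengel,Isobe}. There is also an analytical obstruction when one of the lower homotopy groups is infinite \cite{Bethuel,MVS_trace}. Van Schaftingen proved that there is no further obstruction \cite{VS}.

Two other basic problems on Sobolev mappings, the lifting over coverings \cite{BBM,BethuelChiron,MVS_lifting} and the strong approximation by smooth maps \cite{BPVS,BM_density,Detaille}, have been studied on the whole scale of spaces $W^{s,p}$. For the extension of traces with $s\ne1$, the results that we know concern special targets: the circle \cite{BM_book}, and highly connected manifolds, for which the projection method of Hardt and Lin has been adapted to higher orders \cite{Gastel}. The first-order theorem does not answer the question. When $s>1$, we have $W^{s,p}(\M,\N)\subset W^{1,sp}(\M,\N)$, and first-order extensions are not regular enough. When $s<1$, there are both more data to extend and more candidate extensions, so that neither the construction nor the obstructions carry over directly.

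In the present work we solve the problem for every target and all $s$ and $p$ with $sp>1$. We begin with the unit ball $\mathbb{B}^{m+1}$.

\begin{theorem}\label{theorem_ball}
Let $s\in(0,\infty)$ and $p\in[1,\infty)$ satisfy $1<sp<m+1$. Every map in $\Bes(\mathbb{S}^m,\N)$ is the trace of a map in $W^{s,p}(\mathbb{B}^{m+1},\N)$ if and only if $\pi_1(\N),\dotsc,\pi_{\floor{sp}-2}(\N)$ are finite and $\pi_{\floor{sp}-1}(\N)$ is trivial.
\end{theorem}

The condition is empty when $sp<2$. For the space $W^{2,2}$ of biharmonic maps in dimension at least $5$, it says that $\pi_1(\N)$ and $\pi_2(\N)$ are finite and that $\pi_3(\N)$ is trivial. For the real projective space of dimension $n\ge3$, it holds exactly when $sp<2$ or $3\le sp<n+1$.

For a general domain, we fix a smooth triangulation of $\M$, and we write $\M^j$ and $\partial\M^j$ for the $j$-dimensional skeletons of $\M$ and of $\partial\M$.

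\begin{theorem}\label{theorem_manifold}
Let $s\in(0,\infty)$ and $p\in[1,\infty)$ satisfy $sp>1$, and let $k=\floor{sp}$. If $sp<m+1$, then \eqref{eq_trace} is surjective if and only if
\begin{enumerate}
\item[(i)] $\pi_1(\N),\dotsc,\pi_{k-2}(\N)$ are finite,
\item[(ii)] $\pi_{k-1}(\N)$ is trivial,
\item[(iii)] every continuous map $\partial\M^{k-1}\to\N$ has a continuous extension to $\M^k$.
\end{enumerate}
In this case every $u\in\Bes(\partial\M,\N)$ has an extension $U\in W^{s,p}(\M,\N)$ with
\begin{equation}\label{eq_estimate}
 \norm{U}_{W^{s,p}(\M)}\le C\bigl(1+\norm{u}_{\Bes(\partial\M)}\bigr),
\end{equation}
where $C$ depends only on $\M$, $\N$, $s$ and $p$.

If $sp\ge m+1$, then \eqref{eq_trace} is surjective if and only if every continuous map $\partial\M\to\N$ has a continuous extension to $\M$.
\end{theorem}

In particular, the answer depends on $s$ and $p$ only through the integer $\floor{sp}$. The substance of Theorem~\ref{theorem_manifold} is in the range $sp<m+1$; the other range is included for completeness. We do not describe the image of \eqref{eq_trace} when the conditions fail.

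Higher-order Dirichlet problems also prescribe normal derivatives. Let $\kappa$ be the largest integer smaller than $s-1/p$, and write $(x',t)$ for the coordinates in a collar of $\partial\M$. If $V\in W^{s,p}(\M,\R^\nu)$, then $V(x',\cdot)$ is of class $C^\kappa$ up to $t=0$ for almost every $x'\in\partial\M$.

\begin{theorem}\label{theorem_Dirichlet}
Assume that \eqref{eq_trace} is surjective. Let $V\in W^{s,p}(\M,\R^\nu)$ be bounded and such that, for almost every $x'\in\partial\M$, the Taylor polynomial of order $\kappa$ of $V(x',\cdot)$ at $0$ is that of a $C^\kappa$ curve in $\N$. Then there exists $U\in W^{s,p}(\M,\N)$ such that
\[
 \tr\partial_t^aU=\tr\partial_t^aV\qquad\text{for every } a\in\{0,\dotsc,\kappa\}.
\]
Moreover, $U$ can be taken smooth in the interior of $\M$ outside a locally finite union of Lipschitz simplices of dimension at most $m-\floor{sp}$.
\end{theorem}

The boundary values of any map in $W^{s,p}(\M,\N)$ obviously come from such a function $V$. For $W^{2,2}$, the assumption says that $\tr V$ takes its values in $\N$ and that $\tr\partial_tV$ is tangent to $\N$.

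The construction starts from an idea of Bulanyi and Van Schaftingen \cite{BVS}, who work with $s=1$ and $p=m+1$. They estimate, on average over the positions of a multiscale decomposition into cubes, the number of cubes on whose boundary the extension by convolution is far from $\N$. They then fix a good position and modify the extension inside the cubes. When $sp<m+1$, whole boundaries cannot avoid the bad set, and we apply the averaging to faces of low dimension.

Here is the resulting estimate in a simplified form. Set $q=sp$ and $k=\floor{q}$, let $V$ be a linear extension of $u$, and let $\beta_l$ be the proportion of Whitney cells of size $2^{-l}$ on which $V$ is far from $\N$. Hardy's inequality controls $\sum_l2^{l(q-1)}\beta_l$. We call a cell good when $V$ is close to $\N$ on the cell and also on the vertical strips that join its faces of dimension at most $k-2$ to the boundary. After a random displacement, a cell of size $2^{-i}$ fails to be good with probability at most $C\sum_{l\ge i}2^{(l-i)(k-2)}\beta_l$. There are about $2^{im}$ such cells, and refilling one of them will cost $2^{-i(m+1-q)}$, whatever $s$ is. The expected total cost is therefore controlled by
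\begin{equation}\label{eq_glimpse}
 \sum_{i\ge0}2^{i(q-1)}\sum_{l\ge i}2^{(l-i)(k-2)}\beta_l
 =\sum_{l\ge0}2^{l(q-1)}\beta_l\sum_{i=0}^l2^{-(l-i)(q-k+1)}
 \le 2\sum_{l\ge0}2^{l(q-1)}\beta_l .
\end{equation}
The strips provide a continuous extension to the $(k-1)$-skeleton that is already correct on the good cells. The assumptions on the homotopy groups then make it uniformly Lipschitz, and the remaining steps only involve pointwise bounds on derivatives.

Two ingredients of this scheme come from Van Schaftingen's first-order proof \cite{VS}: finite homotopy groups yield uniformly Lipschitz representatives, and the influence of a bad cell on larger scales decays geometrically on average. The construction in \cite{VS} goes from one generation of cubes to the next. Here a single average selects all the cells at once, and the topology is separated from the estimates. Our topological obstruction uses generic skeletons as in \cite{White,BrezisNirenberg,HangLin}. Our analytical obstruction follows the plan of \cite{Bethuel,MVS_trace}, with a measure of the complexity of homotopy classes that does not depend on $s$.

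\section{Distance to the target on Whitney skeletons}

\subsection{Linear estimates}

Throughout the paper we set
\[
 q=sp>1,\qquad k=\floor{q},\qquad \sigma=\tfrac12\min(s,1),\qquad r=q/\sigma .
\]
The function spaces do not depend on the metric. We thus assume that $\M$ has a collar isometric to $\partial\M\times[0,2]$, whose points are written $x=(x',t)$, and we set $\tau(x)=\min(1,\dist(x,\partial\M))$. We fix $\delta>0$ and $\Pi\in C^\infty_c(\R^\nu,\R^\nu)$ such that $\Pi$ is the nearest-point retraction onto $\N$ on the closed $\delta$-neighbourhood of $\N$. Two continuous $\N$-valued maps at uniform distance at most $\delta$ are homotopic, by composing their linear interpolation with $\Pi$. We write $[w]_{W^{s,p}}$ for the seminorm of top order, and $W^{s,p}_0$ for the closure in $W^{s,p}$ of the functions with compact support in the interior.

We use the following classical facts.
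\begin{enumerate}
\item[(L1)] The trace operator has a linear right inverse, given in charts by convolution, which is bounded from $\Bes(\partial\M)$ to $W^{s,p}(\M)$ and from $L^\infty$ to $L^\infty$ \cite{Triebel,MironescuRuss}.
\item[(L2)] Since $(s,p)\ne(1,1)$, the Gagliardo--Nirenberg inequality
$\norm{w}_{W^{\sigma,r}}^r\le C\norm{w}_{L^\infty}^{r-p}\norm{w}_{W^{s,p}}^p$ holds \cite{BM_GN}.
\item[(L3)] If $w\in W^{s,p}\cap L^\infty$, then $\norm{\Pi\circ w}_{W^{s,p}}\le C(1+\norm{w}_{W^{s,p}})$, where $C$ depends on a bound for $\norm{w}_{L^\infty}$ \cite[Chapter 5]{RunstSickel}. For integer $s$ this is Moser's inequality.
\item[(L4)] Since $\sigma<1<\sigma r=q$, the fractional Hardy inequality
\[
 \int_{\partial\M\times(0,1)}\frac{\abs{w(x',t)-\tr w(x')}^r}{t^{q}}\dif x'\dif t\le C\norm{w}_{W^{\sigma,r}}^r
\]
holds \cite{Leoni}. Consequently, extension by zero is bounded on the functions of $W^{\sigma,r}$ with zero trace, and two $W^{\sigma,r}$ functions with the same trace on either side of a hypersurface glue to a $W^{\sigma,r}$ function.
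\item[(L5)] If $w\in W^{s,p}(\M)$, then $w(x',\cdot)\in W^{s,p}((0,1))\subset C^\kappa([0,1])$ for almost every $x'$, and $\partial_t^aw(\cdot,0)=\tr\partial_t^aw$ for $a\le\kappa$. These traces depend continuously on $w$, and so they vanish on $W^{s,p}_0$ \cite{Triebel,Leoni}.
\end{enumerate}
Finally, if every point lies in the support of at most $N$ of the functions $w_i$, then
\begin{equation}\label{eq_overlap}
 \norm[\Big]{\sum_iw_i}_{W^{s,p}}^p\le C\,N^{p-1}\sum_i\norm{w_i}_{W^{s,p}}^p ,
\end{equation}
and the series converges in $W^{s,p}$ when the right-hand side is finite. Indeed, each integrand in the norm involves one or two points, hence at most $2N$ nonzero terms. This holds for every order $s>0$.

\subsection{Pointwise bounds with a weight}

Let $Y$ be a compact Riemannian manifold, a Euclidean space or a half-space, of dimension $n$. A \emph{weight} on $Y$ is a $1$-Lipschitz function $\rho:Y\to[0,1]$ that vanishes on $\partial Y$. For every small $\varepsilon>0$, Whitney's construction \cite[Section 1.4]{Hormander} gives balls $B_i=B(x_i,\varepsilon\rho(x_i))$ and a smooth nonnegative partition of unity $(\psi_i)$, locally finite on $\{\rho>0\}$, such that the balls $2B_i$ have bounded overlap and
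\begin{equation}\label{eq_Whitney}
 \supp\psi_i\subset B_i,\qquad \abs{\D^a\psi_i}\le C_a\rho^{-a},\qquad \tfrac12\rho(x_i)\le\rho\le2\rho(x_i)\ \text{ on }2B_i .
\end{equation}
The constants depend on $\varepsilon$ but not on $\rho$.

\begin{lemma}\label{lemma_pointwise}
Let $s'>0$ and $c\in(0,1]$, and let $\rho$ be a weight on $Y$. Let $w$ be smooth on $\{\rho>0\}$ and zero elsewhere, with $\abs{\D^aw}\le\rho^{-a}$ for $0\le a\le\lceil s'\rceil$. If the measurable set $E\subset\{\rho>0\}$ contains $B(x,c\rho(x))$ whenever $w(x)\ne0$, then
\[
 \norm{w}_{W^{s',p}}^p\le C\int_E\rho^{-s'p},
\]
and $w\in W^{s',p}_0$ when the integral is finite. The constant does not depend on $w$, $\rho$ or $E$.
\end{lemma}

\begin{proof}
Take $\varepsilon\le c/4$. If $\psi_iw$ is not identically zero, then $B_i\subset E$, and by scaling
\[
 \norm{\psi_iw}_{W^{s',p}}^p\le C\rho(x_i)^{n-s'p}\le C\int_{B_i}\rho^{-s'p}.
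\]
We conclude by \eqref{eq_overlap}.
\end{proof}

\begin{lemma}\label{lemma_smoothing}
Let $\rho$ be a weight on $Y$ and let $F:\{\rho>0\}\to\N$ be locally Lipschitz with $\abs{\D F}\le\Lambda/\rho$. If $\varepsilon$ is small enough in terms of $\Lambda$, then $\abs{F-F(x_i)}\le\delta$ on $B_i$. The map
\[
 F^\sharp=\Pi\circ\Bigl(\sum_i\psi_iF(x_i)\Bigr):\{\rho>0\}\to\N
\]
is then smooth and satisfies $\abs{\D^aF^\sharp}\le C_a\rho^{-a}$. It is homotopic to $F$, by a homotopy which is stationary at every point $x$ such that $F$ is constant on $B(x,2\varepsilon\rho(x))$.
\end{lemma}

\begin{proof}
By \eqref{eq_Whitney}, $\abs{F-F(x_i)}\le2\Lambda\varepsilon$ on $B_i$. Hence $\sum_i\psi_iF(x_i)$ is within $\delta$ of $F$, and we compose the linear interpolation with $\Pi$. The bounds follow from \eqref{eq_Whitney} and the chain rule.
\end{proof}

The next lemma gives a bounded function the pointwise bounds of an extension by convolution, without changing its boundary values.

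\begin{lemma}\label{lemma_regularization}
For every bounded $V\in W^{s,p}(\M,\R^\nu)$, there is a function $V^\flat$, smooth in the interior of $\M$, such that $V-V^\flat\in W^{s,p}_0$,
\[
 \norm{V^\flat}_{W^{s,p}}\le C\norm{V}_{W^{s,p}}\qquad\text{and}\qquad\abs{\D^aV^\flat}\le C_a\norm{V}_{L^\infty}\tau^{-a}\quad\text{for every }a\ge0 .
\]
\end{lemma}

\begin{proof}
By a partition of unity and local charts, we may assume that $V$ is a compactly supported function on a half-space; the construction below enlarges the support by at most $3\varepsilon$. We use \eqref{eq_Whitney} with $\rho=\tau$. Let $P_i$ be the orthogonal projection of $V$, in $L^2(2B_i)$, on the polynomials of degree smaller than $s$, and let $V^\flat=\sum_i\psi_iP_i$. On $B_i$ we have $\abs{\D^aP_i}\le C_a\norm{V}_{L^\infty}\tau^{-a}$, which gives the pointwise bounds. By the Bramble--Hilbert lemma for integer and fractional orders \cite{DupontScott} and by scaling,
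\[
 \norm{\psi_i(V-P_i)}_{W^{s,p}}\le C\,[V]_{W^{s,p}(2B_i)} .
\]
Since the balls $2B_i$ have bounded overlap, \eqref{eq_overlap} shows that $V-V^\flat=\sum_i\psi_i(V-P_i)$ converges in $W^{s,p}$, with norm at most $C\norm{V}_{W^{s,p}}$.
\end{proof}

\subsection{Averaging over displacements}\label{section_averaging}

Let $Y$ be a closed Riemannian manifold of dimension $n$. We fix smooth vector fields $X_1,\dotsc,X_N$ that span every tangent space of $Y$, and we let $\Psi_h$ be the time-one flow of $\sum_ih_iX_i$. We let $\Prob$ be the normalized Lebesgue measure on a ball $H\subset\R^N$ centred at $0$. If $H$ is small, then $h\mapsto\Psi_h(y)$ is a submersion near $\bar H$ for every $y\in Y$, and the coarea formula gives
\begin{equation}\label{eq_density}
 \int_Hg(\Psi_h(y))\dif\Prob(h)\le C\int_Yg\qquad\text{for every $y\in Y$ and every Borel function }g\ge0 .
\end{equation}
The diffeomorphisms $\Psi_h$ are uniformly bi-Lipschitz. On a flat torus we use translations. We write $J_l=[2^{-l-1},2^{-l}]$ for integers $l\ge0$.

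\begin{proposition}\label{proposition_averaging}
Let $\mu>0$ and let $d:Y\times(0,1]\to[0,\infty)$ be locally Lipschitz, with $\abs{\D d(y,t)}\le\Lambda/t$ and
\[
 \mathcal{E}=\int_{Y\times(0,1)}\frac{d(y,t)^r}{t^{1+\mu}}\dif y\dif t<\infty .
\]
There are numbers $\beta_l\ge0$ with $\sum_{l\ge0}2^{l\mu}\beta_l\le C\mathcal{E}$ such that the following holds. The constant $C$ depends on $d$ only through $\Lambda$.
\begin{enumerate}
\item[(a)] If a compact set $Z\subset Y$ is covered by $L$ balls of radius $2^{-l}$, then
\[
 \Prob\Bigl(\max_{\Psi_h(Z)\times J_l}d\ge\delta\Bigr)\le L\beta_l .
\]
\item[(b)] If $Z$ is a Lipschitz image of a finite simplicial complex of dimension at most $\mu$, then for almost every $h$ there is $\varepsilon>0$ such that $d<\delta$ on $\Psi_h(Z)\times(0,\varepsilon]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tilde Z$ be the union of the $L$ balls with doubled radii. If $d(\Psi_h(y),t)\ge\delta$ for some $(y,t)\in Z\times J_l$, then the gradient bound gives $d(\Psi_h(\cdot),\cdot)\ge\delta/2$ on a subset of $\tilde Z\times J_l$ of measure at least $c2^{-l(n+1)}$. By Chebyshev's inequality and \eqref{eq_density}, the probability in (a) is at most
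\[
 C2^{l(n+1)}\int_H\int_{\tilde Z\times J_l}d(\Psi_h(y),t)^r\dif y\dif t\dif\Prob(h)\le C'L\,2^l\int_{Y\times J_l}d^r .
\]
We take $\beta_l=C'2^l\int_{Y\times J_l}d^r$, which satisfies the announced bound. In (b), the set $Z$ is covered by $C_Z2^{l\mu}$ balls of radius $2^{-l}$, and we apply (a) and the Borel--Cantelli lemma.
\end{proof}

For the obstructions, $d$ will be a mean oscillation. Let $\varphi_{y,t}$ be the probability density on $Y$ proportional to $(t-\dist(y,\cdot))_+$. For a bounded function $v:Y\to\R^\nu$, we set
\[
 v_t(y)=\int_Yv\,\varphi_{y,t},\qquad \MO v(y,t)=\iint_{Y\times Y}\abs{v(z)-v(z')}\,\varphi_{y,t}(z)\varphi_{y,t}(z')\dif z\dif z' .
\]
The derivatives of both functions with respect to $(y,t)$ are bounded by $C\norm{v}_{L^\infty}/t$. If $v\in\N$ almost everywhere on $B(y,t)$, then
\begin{equation}\label{eq_distMO}
 \dist(v_t(y),\N)\le\MO v(y,t).
\end{equation}
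Moreover, by Jensen's inequality and Fubini's theorem,
\begin{equation}\label{eq_MO}
\begin{split}
 \int_{Y\times(0,1)}\frac{\MO v(y,t)^r}{t^{1+q}}\dif y\dif t
 &\le C\iint_{Y\times Y}\abs{v(z)-v(z')}^r\int_{\dist(z,z')/2}^\infty\frac{\mathrm{d}t}{t^{n+1+q}}\dif z\dif z'\\
 &\le C\,[v]_{W^{\sigma,r}}^r .
\end{split}
\end{equation}
Thus Proposition~\ref{proposition_averaging} applies to $d=\MO v$ with $\mu=q$ when $v\in W^{\sigma,r}\cap L^\infty$.

\subsection{Whitney triangulations}

We split the interior of $\M$ into the \emph{collar} $\partial\M\times(0,1]$ and the \emph{core} $\M_0=\{\tau=1\}$. We fix a diffeomorphism $\iota:\M\to\M_0$ with $\iota(x',t)=(x',t+1)$ for $t\le1/2$, and we use it to carry the triangulation of $\M$ to $\M_0$.

Let $T_0$ be the triangulation of $\partial\M$, and order its vertices. This identifies each simplex affinely with a set $\{1\ge y_1\ge\dotsb\ge y_j\ge0\}$. Cutting along the hyperplanes $y_a\in2^{-i}\mathbb{Z}$ and $y_a-y_b\in2^{-i}\mathbb{Z}$ gives the edgewise subdivision $T_i$ of $T_0$ \cite{EG}. The triangulation $T_{i+1}$ refines $T_i$, and only finitely many shapes and refinement patterns occur up to scaling. We triangulate $\partial\M\times\{2^{-i}\}$ by $T_i$. Then, by increasing dimension of $S\in T_i$, we triangulate the prism $S\times J_i$ as the cone from its barycentre over its boundary.

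Together with the core, this defines a locally finite and locally bi-Lipschitz triangulation $K$ of the interior of $\M$. For a simplex $\Gamma$, we set $\ell_\Gamma=\max_\Gamma\tau$. By construction:
\begin{enumerate}
\item[(T1)] every simplex lies in the core or in a slab $\partial\M\times J_i$, and this slab contains at most $C2^{im}$ simplices;
\item[(T2)] $\tau\ge\ell_\Gamma/2$ on $\Gamma$, and barycentric coordinates define a $C$-bi-Lipschitz map from $\Gamma$ onto a regular simplex of edge length $\ell_\Gamma$.
\end{enumerate}

We take the diffeomorphisms $\Psi_h$ on $Y=\partial\M$. Multiplying the vector fields by a cut-off function of $t$, we extend them to uniformly bi-Lipschitz diffeomorphisms of $\M$ that preserve $\tau$ and satisfy $\Psi_h(x',t)=(\Psi_h(x'),t)$ for $t\le1$. The triangulations $K_h=\Psi_h(K)$ satisfy (T1) and (T2) uniformly in $h$. For a simplex $\Gamma$ in the collar, $\Gamma'$ denotes its projection on $\partial\M$.

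\subsection{Counting the bad simplices}

We fix a function $V\in W^{s,p}(\M,\R^\nu)$, smooth in the interior, such that
\begin{equation}\label{eq_V}
 \tr V\in\N\ \text{ almost everywhere}\qquad\text{and}\qquad\abs{\D^aV}\le\Lambda_a\tau^{-a}\quad\text{for every }a\ge0 .
\end{equation}
Constants may depend on the numbers $\Lambda_a$. On the collar, the function $d=\dist(V,\N)$ satisfies $\abs{\D d}\le\Lambda_1/t$. By (L4) and (L2),
\begin{equation}\label{eq_Hardy}
 \int_{\partial\M\times(0,1)}\frac{d^r}{t^q}\le C\norm{V}_{W^{s,p}}^p .
\end{equation}
Thus Proposition~\ref{proposition_averaging} applies to $d$ with $\mu=q-1$.

\begin{definition}\label{definition_good}
An $(m+1)$-simplex $\Delta$ of $K_h$ is \emph{good} if it lies in a slab $\partial\M\times J_i$ with $i\ge1$, if $d<\delta$ on $\Delta$, and if $d<\delta$ on $\Gamma'\times(0,2^{-i}]$ for every face $\Gamma$ of $\Delta$ with $\dim\Gamma\le k-2$. The other $(m+1)$-simplices are \emph{bad}.
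\end{definition}

\begin{proposition}\label{proposition_count}
There exists $h\in H$ such that the bad simplices of $K_h$ satisfy
\begin{equation}\label{eq_count}
 \sum_{\Delta\text{ bad}}\ell_\Delta^{m+1-q}\le C\bigl(1+\norm{V}_{W^{s,p}}^p\bigr),
\end{equation}
and such that every simplex $\Gamma$ of $K_h$ in the collar with $\dim\Gamma\le k-1$ satisfies
\begin{equation}\label{eq_generic}
 d<\delta\quad\text{on }\Gamma'\times(0,\varepsilon_\Gamma]\quad\text{for some }\varepsilon_\Gamma>0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $k-1\le q-1$ and there are countably many simplices, \eqref{eq_generic} holds for almost every $h$ by Proposition~\ref{proposition_averaging}(b).

Let $\Delta$ be an $(m+1)$-simplex of $K$ in the slab $\partial\M\times J_i$, with $i\ge1$. By (T2), $\Delta'$ is covered by $C$ balls of radius $2^{-i}$. If $\Gamma$ is a face of dimension at most $k-2$ and $l\ge i$, then $\Gamma'$ is covered by $C2^{(l-i)(k-2)}$ balls of radius $2^{-l}$. Proposition~\ref{proposition_averaging}(a) gives
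\[
 \Prob\bigl(\Psi_h(\Delta)\text{ is bad}\bigr)\le C\sum_{l\ge i}2^{(l-i)(k-2)}\beta_l .
\]
When $k=1$, only the term $l=i$ is needed. The core and the first slab contain a fixed number of simplices. By (T1), the expectation of the left-hand side of \eqref{eq_count} is therefore at most
\[
 C+C\sum_{i\ge1}2^{i(q-1)}\sum_{l\ge i}2^{(l-i)(k-2)}\beta_l .
\]
As $q-k+1\ge1$, the computation \eqref{eq_glimpse} and the estimate \eqref{eq_Hardy} bound this by $C(1+\norm{V}_{W^{s,p}}^p)$. By Chebyshev's inequality, \eqref{eq_count} holds for a set of $h$ of positive measure.
\end{proof}

\section{Proofs of the extension theorems}

\subsection{Lipschitz and homogeneous extensions on simplices}

We use freely the homotopy extension property of simplicial pairs \cite[Proposition 0.16]{Hatcher}. In particular, whether a map on a subcomplex has a continuous extension depends only on its homotopy class. A map on a simplex is called \emph{$\Lambda$-regular} if it is $\Lambda$-Lipschitz in barycentric coordinates. The first lemma is the compactness argument that underlies \cite{VS}.

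\begin{lemma}\label{lemma_finite}
For every $j\ge1$ and $\Lambda>0$, there exists $\Lambda'>0$ with the following property. If $g$ is a continuous map from a $j$-simplex to $\N$ which is $\Lambda$-regular on each proper face, then there is a $\Lambda'$-regular map $\tilde g$ into $\N$ that agrees with $g$ on the boundary. If $\pi_j(\N)$ is finite, then $\tilde g$ can be taken homotopic to $g$ relative to the boundary.
\end{lemma}

\begin{proof}
We identify the simplex with the unit ball by a bi-Lipschitz homeomorphism. Let $\mathcal{F}$ be the set of $C\Lambda$-Lipschitz maps $\mathbb{S}^{j-1}\to\N$ that extend continuously to the ball. By Ascoli's theorem, there are $f_1,\dotsc,f_N\in\mathcal{F}$ such that each $f\in\mathcal{F}$ is within $\delta$ of some $f_i$. We choose a Lipschitz extension of each $f_i$. If $\pi_j(\N)$ is finite, the extensions of $f_i$ form finitely many homotopy classes relative to the boundary, and we choose a Lipschitz map in each class.

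Let $f$ be the boundary value of $g$, and let $f_i$ be within $\delta$ of $f$. We put a chosen extension of $f_i$ on the ball of radius $1/2$, and the homotopy $\Pi((1-\theta)f_i+\theta f)$ on the remaining annulus. This gives an extension of $f$ whose Lipschitz constant is bounded independently of $g$. Attaching a fixed homotopy induces a bijection between the classes of extensions of $f_i$ and those of $f$. Hence the class of $g$ is obtained when $\pi_j(\N)$ is finite.
\end{proof}

In the next lemma, $\mathcal{K}$ is either one of the triangulations $K_h$, with $n=m+1$, or the triangulation of $\partial\M$, with $n=m$. In the second case $\tau$ and $\ell_\Delta$ are replaced by $1$.

\begin{lemma}\label{lemma_homogeneous}
Let $0\le j<n$, and let $L$ be a subcomplex of $\mathcal{K}$ that contains its $j$-skeleton. Let $G:L\to\N$ be $\Lambda$-regular on every simplex. There exist a weight $\rho\le\tau$, positive on $L$, and a locally Lipschitz map $F:\{\rho>0\}\to\N$ such that $F=G$ on $L$, $\abs{\D F}\le C\Lambda/\rho$, and
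\begin{equation}\label{eq_rho}
 \int_\Delta\rho^{-q'}\le C_{q'}\,\ell_\Delta^{\,n-q'}\qquad\text{for every $n$-simplex $\Delta$ and every }q'\in(0,j+1).
\end{equation}
The zero set of $\rho$ in the interior is a locally finite union of Lipschitz simplices of dimension at most $n-j-1$.
\end{lemma}

\begin{proof}
An $n$-simplex of the barycentric subdivision is spanned by the barycentres $b_0,\dotsc,b_n$ of a flag $\Gamma_0\subset\dotsb\subset\Gamma_n$. The members of the flag that belong to $L$ are $\Gamma_0,\dotsc,\Gamma_a$, for some $a\ge j$. For $x=\sum_i\theta_ib_i$, we set
\[
 \lambda(x)=\sum_{i\le a}\theta_i,\qquad R(x)=\frac1{\lambda(x)}\sum_{i\le a}\theta_ib_i\in\Gamma_a\quad\text{if }\lambda(x)>0 .
\]
These definitions agree on common faces. On $L$ we have $\lambda=1$ and $R(x)=x$. By (T2), $\abs{\D\lambda}\le C/\tau$, and $F=G\circ R$ satisfies $\abs{\D F}\le C\Lambda/(\tau\lambda)$. Hence $\rho=c\,\tau\lambda$, extended by zero to the boundary, is a weight if $c$ is small. Finally $\lambda\ge\theta_0+\dotsb+\theta_j$, and this sum is comparable, in barycentric coordinates, to the distance to a face of codimension $j+1$. This gives \eqref{eq_rho} and the last assertion.
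\end{proof}

\subsection{Construction of the extension}

\begin{proposition}\label{proposition_extension}
Assume that $q<m+1$ and that \textup{(i)}--\textup{(iii)} of Theorem~\ref{theorem_manifold} hold. For every $V\in W^{s,p}(\M,\R^\nu)$ satisfying \eqref{eq_V}, there exists $U\in W^{s,p}(\M,\N)$ such that
\[
 U-\Pi\circ V\in W^{s,p}_0\qquad\text{and}\qquad\norm{U}_{W^{s,p}}\le C\bigl(1+\norm{V}_{W^{s,p}}\bigr).
\]
The map $U$ is smooth in the interior outside a locally finite union of Lipschitz simplices of dimension at most $m-k$.
\end{proposition}

\begin{proof}
We take $h$ from Proposition~\ref{proposition_count}, and we write $K^j$ for the $j$-skeleton of $K_h$. Let $\mathcal{G}$ be the subcomplex formed by the good simplices and their faces. The map $\Pi\circ V$ takes its values in $\N$ on $\mathcal{G}$, and it is $C$-regular on each simplex of $\mathcal{G}$ by \eqref{eq_V} and (T2).

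\smallskip
\emph{Step 1: there is a continuous map $G:K^{k-1}\cup\mathcal{G}\to\N$ equal to $\Pi\circ V$ on $\mathcal{G}$.}
Let $A$ be the part of $K^{k-1}$ in the collar, and let $A_0$ be the $(k-2)$-skeleton of $\mathcal{G}$, which is empty if $k=1$. For $x=(x',t)\in A$, consider the interval
\[
 I(x)=\bigl\{\theta\in(0,1]: d<\delta\text{ on }\{x'\}\times(0,\theta]\bigr\}.
\]
We claim that there is a continuous function $\eta$ on $A$ with $\eta(x)\in I(x)$ for every $x$, and with $\eta(x',t)=t$ on $A_0$. Both conditions are preserved by convex combinations. By a partition of unity, it is thus enough to construct $\eta$ near a given point $x_0=(x_0',t_0)\in A$.

By \eqref{eq_generic} and local finiteness, there is $\varepsilon\in(0,t_0)$ that belongs to $I(x)$ for all $x\in A$ near $x_0$. If $x_0\notin A_0$, we take $\eta=\varepsilon$ on a neighbourhood that does not meet $A_0$. If $x_0\in A_0$, then by Definition~\ref{definition_good} the open set $\{d<\delta\}$ contains the compact segment $\{x_0'\}\times[\varepsilon,t_0]$. Hence $t\in I(x',t)$ for all $(x',t)\in A$ near $x_0$, and we take $\eta(x',t)=t$. This proves the claim.

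We now set $G=\Pi\circ V$ on $\mathcal{G}$, and
\[
 G(x)=\Pi\bigl(V(x',\eta(x))\bigr)
\]
on the simplices of $A$ that do not belong to $\mathcal{G}$. Such a simplex meets $\mathcal{G}$ only inside $A_0$, where the two definitions agree. The core does not meet $\mathcal{G}$, and its triangulation is a copy of that of $\M$. By (iii), $G$ extends continuously from the $(k-1)$-skeleton of $\partial\M_0$ to that of $\M_0$.

\smallskip
\emph{Step 2: there is a map $G:K^k\cup\mathcal{G}\to\N$, equal to $\Pi\circ V$ on $\mathcal{G}$, which is $C$-regular on every simplex.}
We modify the map of Step 1 by induction on $j\in\{1,\dotsc,k-1\}$. Assume that $G$ is $C$-regular on the simplices of $K^{j-1}$, which is automatic for $j=1$. By (i) and (ii), $\pi_j(\N)$ is finite. On each $j$-simplex outside $\mathcal{G}$, Lemma~\ref{lemma_finite} deforms $G$, relative to the boundary, into a $C'$-regular map. This defines a homotopy on $K^j\cup\mathcal{G}$, stationary on $K^{j-1}\cup\mathcal{G}$, which we extend to $K^{k-1}\cup\mathcal{G}$. Its final map is the new $G$.

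At the end of the induction, $G$ is $C$-regular on all the simplices of $K^{k-1}$. By (ii), or by the connectedness of $\N$ when $k=1$, it extends continuously to every $k$-simplex outside $\mathcal{G}$. By the first part of Lemma~\ref{lemma_finite}, these extensions can be taken $C'$-regular.

\smallskip
\emph{Step 3: homogeneous extension and smoothing.}
Since $k\le m$, Lemma~\ref{lemma_homogeneous} applies with $j=k$ and $L=K^k\cup\mathcal{G}$, and it gives $\rho$ and $F$. We take the balls $B_i$ and the functions $\psi_i$ of Lemma~\ref{lemma_smoothing}, with $\varepsilon\le1/12$. Let $\mathcal{I}$ be the set of indices $i$ for which $B_i$ meets a bad simplex. On $\{\rho>0\}$, we define
\begin{equation}\label{eq_U}
 U=\Pi\circ\Bigl(\sum_{i\in\mathcal{I}}\psi_iF(x_i)+\sum_{i\notin\mathcal{I}}\psi_iV\Bigr).
\end{equation}
Let $x\in B_i$. If $i\in\mathcal{I}$, then $\abs{F(x_i)-F(x)}\le\delta$. If $i\notin\mathcal{I}$, then $x$ lies in a good simplex, so that $F(x)=\Pi(V(x))$ and $\abs{V(x)-F(x)}<\delta$. The argument of $\Pi$ in \eqref{eq_U} is therefore within $\delta$ of $F(x)\in\N$. Hence $U$ takes its values in $\N$, and it is smooth on $\{\rho>0\}$.

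\smallskip
\emph{Step 4: the Sobolev estimate.}
The function $w=U-\Pi\circ V$ vanishes outside $\bigcup_{i\in\mathcal{I}}B_i$. By \eqref{eq_Whitney}, \eqref{eq_V} and $\rho\le\tau$, it satisfies $\abs{\D^aw}\le C_a\rho^{-a}$. We apply Lemma~\ref{lemma_pointwise} with $E=\bigcup_{i\in\mathcal{I}}2B_i$ and $c=\varepsilon/2$.

Every point of $E$ lies in a ball $B(y,\tau(y)/2)$ with $y$ in a bad simplex $\Delta$. For a given $\Delta$, the $(m+1)$-simplices that meet one of these balls have size comparable to $\ell_\Delta$, and their number is bounded, by (T2) and a comparison of volumes. Since $q<k+1$, we get from \eqref{eq_rho} and \eqref{eq_count} that
\[
 \norm{w}_{W^{s,p}}^p\le C\int_E\rho^{-q}\le C\sum_{\Delta\text{ bad}}\ell_\Delta^{m+1-q}\le C\bigl(1+\norm{V}_{W^{s,p}}^p\bigr),
\]
and $w\in W^{s,p}_0$. We conclude by (L3).
\end{proof}

\subsection{Topological obstruction}

By (L2), $W^{s,p}(\M,\N)\subset W^{\sigma,r}(\M,\N)$. We prove both obstructions in this larger space.

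\begin{proposition}\label{proposition_topological}
Let $X$ be a subcomplex of $\M$ of dimension at most $q$, and let $X_0$ be a subcomplex of $X\cap\partial\M$. If $u$ is the trace of a map $U\in W^{\sigma,r}(\M,\N)$, and if $u$ is smooth on an open neighbourhood $O_0\subset\partial\M$ of $X_0$, then $u|_{X_0}$ has a continuous extension $X\to\N$.
\end{proposition}

\begin{proof}
Let $Y$ be the double of $\M$, which contains $\partial\M\times[-2,2]$. On the open set $O=(\M\setminus\partial\M)\cup(O_0\times(-1,0])$, we extend $U$ by $\hat U(x',t)=u(x')$ for $t\le0$. By (L4), $\hat U\in W^{\sigma,r}_{\mathrm{loc}}(O)$.

Let $\zeta:\M\to[0,1]$ be smooth, supported in $O_0\times[0,1/2)$ and equal to $1$ on $X_0$. We define a Lipschitz map $\gamma:X\to O$ by $\gamma(x',t)=(x',t+1-\frac32\zeta(x',t))$ for $t\le1/2$, and by $\gamma=\iota$ elsewhere. On $X_0$, we have $\gamma(x')=(x',-1/2)$.

Let $v\in W^{\sigma,r}(Y)$ be the product of $\hat U$ with a cut-off function that is supported in $O$ and equal to $1$ near $\gamma(X)$. We apply Proposition~\ref{proposition_averaging}(b) to $\MO v$, with $\mu=q$ and $Z=\gamma(X)$. In view of \eqref{eq_distMO}, for almost every small $h$ and all small enough $t$, the map $\Pi\circ v_t\circ\Psi_h\circ\gamma$ is continuous from $X$ to $\N$. If $h$ and $t$ are small, it is within $\delta$ of $u$ on $X_0$, and hence homotopic to $u$ there. The homotopy extension property gives the conclusion.
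\end{proof}

\subsection{Analytical obstruction}

In this subsection we assume that $q<m+1$, and we fix $b\in\N$ and an integer $j$ with $1\le j\le q-1$. We write $B^j_R$ for the ball of radius $R$ centred at the origin of $\R^j$. For $\alpha\in\pi_j(\N,b)$, we define
\[
 e(\alpha)=\inf\int_{B^j_5}\rho^{-q}.
\]
The infimum is taken over the positive weights $\rho$ on $\R^j$ for which $\alpha$ is represented by a Lipschitz map $f:\R^j\to\N$ with $f=b$ outside $B^j_3$ and $\abs{\D f}\le1/\rho$. Clearly $0<e(\alpha)<\infty$.

\begin{lemma}\label{lemma_proper}
For every $M>0$, only finitely many $\alpha\in\pi_j(\N,b)$ satisfy $e(\alpha)<M$.
\end{lemma}

\begin{proof}
If $y\in B^j_3$, then $\rho\le2\rho(y)$ on $B(y,\rho(y))\subset B^j_5$, so that $c\,\rho(y)^{j-q}\le\int_{B^j_5}\rho^{-q}$. Since $q>j$, the classes with $e(\alpha)<M$ have uniformly Lipschitz representatives. We conclude by Ascoli's theorem.
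\end{proof}

The class $\alpha$ can be placed on the boundary at a cost sublinear in $e(\alpha)$, whereas extending it costs at least a multiple of $e(\alpha)$. We set $\Omega=(-20,20)^m\times(0,20)$ and $\vartheta=1-1/(2q)$.

\begin{lemma}\label{lemma_gap}
There is a constant $C$ with the following property. For every $\alpha\in\pi_j(\N,b)$, there exists $u\in C^\infty(\R^m,\N)$, equal to $b$ outside $[-11,11]^m$, such that
\begin{equation}\label{eq_upper}
 \norm{u-b}_{\Bes(\R^m)}^p\le C\,e(\alpha)^\vartheta,
\end{equation}
and such that every $U\in W^{\sigma,r}(\Omega,\N)$ with trace $u$ on $(-20,20)^m\times\{0\}$ satisfies
\begin{equation}\label{eq_lower}
 e(\alpha)\le C\bigl(1+[U]_{W^{\sigma,r}(\Omega)}^r\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the boundary datum.}
Take $(f,\rho)$ as in the definition of $e(\alpha)$, with $\int_{B^j_5}\rho^{-q}\le2e(\alpha)$. Lemma~\ref{lemma_smoothing} gives a smooth representative $f^\sharp$ of $\alpha$, equal to $b$ outside $B^j_4$, with $\abs{\D^af^\sharp}\le C_a\rho^{-a}$. As $j<m$, we can define the $1$-Lipschitz map $\varpi:\R^m\to\R^j$ by
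\[
 \varpi(x)=\bigl(x_1,\dotsc,x_{j-1},\abs{(x_j,\dotsc,x_m)}-10\bigr).
\]
We set $u=f^\sharp(4\varpi)$. Then $u=b$ where $\abs{\varpi}\ge1$, and $\varpi$ is smooth with bounded derivatives on the compact set $E=\{\abs{\varpi}\le5/4\}$. Hence $\abs{\D^au}\le C_a\tilde\rho^{-a}$ for the weight $\tilde\rho=\rho(4\varpi)/4$.

Let $s'=s-1/(2p)$, so that $s'p=\vartheta q$ and $W^{s',p}\subset\Bes$. By Lemma~\ref{lemma_pointwise}, polar coordinates in $(x_j,\dotsc,x_m)$ and H\"older's inequality,
\[
 \norm{u-b}_{\Bes}^p\le C\int_E\tilde\rho^{-\vartheta q}\le C\int_{B^j_5}\rho^{-\vartheta q}\le C\,e(\alpha)^\vartheta .
\]

\smallskip
\emph{Step 2: a disc that links the support of $u-b$.}
Given $U$, we extend it by $\hat U(x',t)=u(x')$ for $t\le0$. By (L4), $\hat U$ is locally in $W^{\sigma,r}$ on $(-20,20)^{m+1}$. We view this cube inside a fixed flat torus $Y$, on which we use the translations by vectors $h$ with $\abs{h}\le1/16$.

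We regard $\R^j$ as a subspace of $\R^m$, and we let $\mathbf{e}$ be the $j$-th vector of the canonical basis. Thus $\varpi(y+10\mathbf{e})=y$ for $y\in\bar B^j_4$. Let $\phi:\R^j\to[0,2]$ be a fixed Lipschitz function with $\phi=2$ on $\bar B^j_2$ and $\phi=0$ outside $B^j_3$, and set
\[
 \gamma_\theta(y)=\bigl(y+10\mathbf{e},\ \theta\phi(y)-1\bigr)\qquad\text{for }y\in\bar B^j_4\text{ and }\theta\in[0,1].
\]
Let $\zeta$ be a fixed cut-off function, equal to $1$ at distance at most $1/4$ from the disc $\gamma_1(\bar B^j_4)$, and supported at distance less than $1/2$ from it. If $(x',t)\in\supp\zeta$ and $t\le0$, then this point is within $1/2$ of some $\gamma_1(y)$ with $\abs{y}>2$. Hence $\abs{\varpi(x')}>1$ and $u(x')=b$. The function $v=\zeta(\hat U-b)$ is therefore the extension by zero of a function with zero trace, and (L4) gives
\begin{equation}\label{eq_v}
 [v]_{W^{\sigma,r}(Y)}^r\le C\bigl(1+[U]_{W^{\sigma,r}(\Omega)}^r\bigr).
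\end{equation}

\smallskip
\emph{Step 3: a weight on a displaced disc.}
For $l\ge4$, let $Z_l\subset\bar B^j_4$ be a set of at most $C2^{lj}$ points such that every point of $\bar B^j_4$ is within $2^{-l}$ of $Z_l$. Given $h$, let $\mathcal{B}_h$ be the set of pairs $(l,z)$, with $z\in Z_l$, such that $\MO v(\gamma_1(y)+h,t)\ge\delta$ for some $t\in J_l$ and some $y\in\bar B^j_4$ with $\abs{y-z}\le2^{-l}$. By Proposition~\ref{proposition_averaging}(a) and \eqref{eq_MO},
\[
 \int_H\sum_{(l,z)\in\mathcal{B}_h}2^{l(q-j)}\dif\Prob(h)\le C\sum_l2^{lq}\beta_l\le C\,[v]_{W^{\sigma,r}}^r .
\]
Since $j+1\le q$, we can also apply Proposition~\ref{proposition_averaging}(b) to the set $Z=\bigcup_\theta\gamma_\theta(\bar B^j_4)$ and to the mean oscillation of the product of $\hat U$ with a cut-off function equal to $1$ at distance at most $1/4$ from $Z$. We thus find $h$ such that
\begin{gather}
 \sum_{(l,z)\in\mathcal{B}_h}2^{l(q-j)}\le C\bigl(1+[U]_{W^{\sigma,r}(\Omega)}^r\bigr),\label{eq_pairs}\\
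 \dist(\hat U_\varepsilon,\N)<\delta\quad\text{on }Z+h\quad\text{for all small }\varepsilon>0 .\label{eq_sweep}
\end{gather}
Here $\hat U_\varepsilon$ is the average defined in Section~\ref{section_averaging}, and we have used \eqref{eq_v} and \eqref{eq_distMO}. The set $\mathcal{B}_h$ is finite, so that
\[
 \rho_*(y)=\min\Bigl(\frac1{16},\ \min_{(l,z)\in\mathcal{B}_h}\frac{2^{-l}+\abs{y-z}}4\Bigr)
\]
is a positive weight on $\R^j$. Since $q>j$, we have by \eqref{eq_pairs}
\begin{equation}\label{eq_rhostar}
 \int_{B^j_5}\rho_*^{-q}\le C+C\sum_{(l,z)\in\mathcal{B}_h}2^{l(q-j)}\le C\bigl(1+[U]_{W^{\sigma,r}(\Omega)}^r\bigr).
\end{equation}

Let $y\in\bar B^j_4$ and $0<t\le\rho_*(y)$. Choose $l\ge4$ with $2^{-l-1}<t\le2^{-l}$, and $z\in Z_l$ with $\abs{y-z}\le2^{-l}$. Then $(l,z)\notin\mathcal{B}_h$, because otherwise $\rho_*(y)\le2^{-l-1}$. As $v=\hat U-b$ on $B(\gamma_1(y)+h,t)$, it follows from \eqref{eq_distMO} that
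\begin{equation}\label{eq_below}
 \dist\bigl(\hat U_t(\gamma_1(y)+h),\N\bigr)<\delta\qquad\text{for }0<t\le\rho_*(y).
\end{equation}

\smallskip
\emph{Step 4: a representative of $\alpha$.}
By \eqref{eq_below}, the map
\[
 g(y)=\Pi\bigl(\hat U_{\rho_*(y)}(\gamma_1(y)+h)\bigr)
\]
sends $\bar B^j_4$ to $\N$. It satisfies $\abs{\D g}\le C/\rho_*$, and it is equal to $b$ for $\abs{y}\ge3$. We deform it as follows.
\begin{itemize}
\item By \eqref{eq_below}, we can replace $\rho_*$ by a small constant $\varepsilon$.
\item By \eqref{eq_sweep}, we can then replace $\gamma_1$ by $\gamma_0$.
\item The resulting map is uniformly close to $y\mapsto u(y+10\mathbf{e}+h')$, where $h'$ is the horizontal component of $h$.
\item Moving $h'$ to $0$, we reach $y\mapsto f^\sharp(4y)$.
\end{itemize}
All these homotopies are equal to $b$ for $\abs{y}\ge3$. Hence $g$, extended by $b$, represents $\alpha$. The weight $\rho_*/C$ is thus admissible in the definition of $e(\alpha)$, and \eqref{eq_lower} follows from \eqref{eq_rhostar}.
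\end{proof}

We now glue rescaled copies of these data, as in the uniform boundedness principle of \cite{MonteilVS}.

\begin{proposition}\label{proposition_analytical}
If $q<m+1$ and $\pi_j(\N)$ is infinite for some integer $j$ with $1\le j\le q-1$, then some $u\in\Bes(\partial\M,\N)$ is not the trace of any map in $W^{\sigma,r}(\M,\N)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma_proper}, there are classes $\alpha_i$ with $e_i=e(\alpha_i)\to\infty$. Let $u_i$ be given by Lemma~\ref{lemma_gap}, and define $\ell_i$ by
\[
 \ell_i^{m+1-q}=e_i^{-(1+\vartheta)/2}.
\]
Since $q<m+1$, we have $\ell_i\to0$. Passing to a subsequence, we may assume that $\sum_ie_i^{-(1-\vartheta)/(2p)}<\infty$, that $\ell_i\le1$, and that a compact part of a boundary chart of $\M$ contains pairwise disjoint boxes $(a_i,0)+\ell_i\bar\Omega$, with $a_i\in\R^m$. In this chart we set
\[
 u=b+\sum_i\Bigl(u_i\Bigl(\frac{\cdot-a_i}{\ell_i}\Bigr)-b\Bigr),
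\]
and we set $u=b$ on the rest of $\partial\M$. The map $u$ takes its values in $\N$. By scaling and \eqref{eq_upper}, the $p$-th power of the norm in $\Bes$ of the $i$-th term is at most $C\ell_i^{m+1-q}e_i^\vartheta=Ce_i^{-(1-\vartheta)/2}$. Hence $u\in\Bes(\partial\M,\N)$.

If $u$ were the trace of $U\in W^{\sigma,r}(\M,\N)$, then \eqref{eq_lower}, rescaled to the $i$-th box, would give
\[
 e_i^{(1-\vartheta)/2}=\ell_i^{m+1-q}e_i\le C\bigl(1+\norm{U}_{W^{\sigma,r}(\M)}^r\bigr)
\]
for every $i$. This is impossible.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{theorem_manifold} and~\ref{theorem_Dirichlet}]
\emph{Necessity.} Assume that \eqref{eq_trace} is surjective, and first that $q<m+1$. Condition (i) follows from Proposition~\ref{proposition_analytical}.

To prove (iii), let $f:\partial\M^{k-1}\to\N$ be continuous. Up to a homotopy, $f$ is Lipschitz. Since $k-1<m$, Lemma~\ref{lemma_homogeneous} extends $f$ to a map $F$ defined almost everywhere on $\partial\M$, with a weight $\rho$ such that $\rho^{-q'}$ is integrable for every $q'<k$. Let $u=F^\sharp$ be given by Lemma~\ref{lemma_smoothing}. Choose $q'\in(q-1,k)$. By Lemma~\ref{lemma_pointwise}, $u\in W^{q'/p,p}(\partial\M)\subset\Bes(\partial\M)$, and so $u$ is the trace of a map in $W^{s,p}(\M,\N)$. Moreover, $u$ is smooth near $\partial\M^{k-1}$ and homotopic to $f$ on $\partial\M^{k-1}$. Proposition~\ref{proposition_topological}, with $X=\M^k$ and $X_0=\partial\M^{k-1}$, shows that $f$ extends continuously to $\M^k$.

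Condition (ii) is a consequence of (iii). There is nothing to prove if $k=1$. Otherwise, let $\Gamma$ be a $k$-simplex of $\partial\M$, which exists because $k\le m$. The sphere $\partial\Gamma$ is $(k-2)$-connected, so it is a retract of $\partial\M^{k-1}$. Every continuous map $\partial\Gamma\to\N$ thus extends to $\partial\M^{k-1}$, and then to $\Gamma$ by (iii).

If $q\ge m+1$, a continuous map $f:\partial\M\to\N$ is homotopic to a smooth map $u$. We apply Proposition~\ref{proposition_topological} to $u$, with $X=\M$ and $X_0=\partial\M$.

\smallskip
\emph{Sufficiency.} Assume that the conditions of Theorem~\ref{theorem_manifold} hold. Let $V\in W^{s,p}(\M,\R^\nu)$ be bounded, with $\tr V\in\N$ almost everywhere, and let $V^\flat$ be given by Lemma~\ref{lemma_regularization}. Then $V^\flat$ satisfies \eqref{eq_V}. We claim that there is $U\in W^{s,p}(\M,\N)$, with the regularity stated in Theorem~\ref{theorem_Dirichlet}, such that $U-\Pi\circ V^\flat\in W^{s,p}_0$.

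If $q<m+1$, this is Proposition~\ref{proposition_extension}. If $q\ge m+1$, we apply \eqref{eq_Hardy} and Proposition~\ref{proposition_averaging}(b) with $Z=\partial\M$, whose dimension is at most $q-1$. We get $\dist(V^\flat,\N)<\delta$ on $\partial\M\times(0,\varepsilon]$ for some $\varepsilon>0$. By assumption, $\Pi\circ V^\flat$ extends continuously from this set to the interior of $\M$. A smooth approximation that does not change the map on $\partial\M\times(0,\varepsilon/2]$ gives $U$, which belongs to $W^{s,p}$ by (L3).

By (L5), the curves $V(x',\cdot)$ and $V^\flat(x',\cdot)$ have the same Taylor polynomial of order $\kappa$ at $0$ for almost every $x'$. The chain rule and (L5) then give
\begin{equation}\label{eq_jets}
 \tr\partial_t^aU=\tr\partial_t^a(\Pi\circ V^\flat)=\tr\partial_t^a(\Pi\circ V)\qquad\text{for }0\le a\le\kappa .
\end{equation}

Given $u\in\Bes(\partial\M,\N)$, we take for $V$ the linear extension of (L1), which is bounded independently of $u$. Then $\tr U=\Pi\circ u=u$. When $q<m+1$, the estimate \eqref{eq_estimate} follows from Proposition~\ref{proposition_extension}, Lemma~\ref{lemma_regularization} and (L1). This proves Theorem~\ref{theorem_manifold}.

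Finally, let $V$ be as in Theorem~\ref{theorem_Dirichlet}. Since $\Pi$ fixes every curve in $\N$, the curves $\Pi\circ V(x',\cdot)$ and $V(x',\cdot)$ have the same Taylor polynomial of order $\kappa$ at $0$ for almost every $x'$. Theorem~\ref{theorem_Dirichlet} thus follows from \eqref{eq_jets}.
\end{proof}

It remains to observe that the global condition is automatic on a ball.

\begin{proof}[Proof of Theorem~\ref{theorem_ball}]
By Theorem~\ref{theorem_manifold}, it suffices to show that (ii) implies (iii) when $\M$ is the closed ball. By (ii), a continuous map $f:\partial\M^{k-1}\to\N$ extends to $\partial\M^k$. Since $k-1<m$, the inclusion of $\partial\M^{k-1}$ in $\mathbb{S}^m$ is homotopic to a constant. By cellular approximation \cite[Theorem 4.8]{Hatcher}, this homotopy can be taken inside $\partial\M^k$. Hence $f$ is homotopic to a constant, and it extends continuously to $\M$.
\end{proof}

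\end{document}
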